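\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem*{hypH}{Hypothesis H}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\tors}{\operatorname{tors}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ol}{\operatorname{Ol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathscr{G}_{\operatorname{CM}}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}

\title{Stratification of Torsion for CM Elliptic Curves in All Degrees}
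\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two degrees equivalent if the same groups occur as torsion subgroups of elliptic curves with complex multiplication over number fields of those degrees. We prove that every equivalence class has a logarithmic density and that these densities sum to $1$. We also prove that infinitely many classes of even degrees, among them the class of $2$, contain a positive proportion of all integers. The remaining questions about asymptotic density turn out to depend on which integers are class numbers. Under a hypothesis on class numbers, every class has an asymptotic density, our criterion for positivity is exact, and the class of $4$ has density zero.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Mordell \cite{mordell} and Weil \cite{weil}, an elliptic curve $E$ over a number field $F$ has only finitely many $F$-rational torsion points. Mazur \cite{mazur} found the fifteen possibilities for $E(\Q)_{\tors}$, and Merel \cite{merel} showed that the list of possibilities stays finite when $F$ runs over all fields of a given degree $d$. This list has been written down only for a few small $d$; see \cite{Deg3,Najman} and the references there.

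Much more is known for curves with \textbf{complex multiplication (CM)}. Write $\GG(d)$ for the set of groups, up to isomorphism, that occur as $E(F)_{\tors}$ with $E$ a CM elliptic curve and $[F:\Q]=d$. This set has been determined for $d\leq 13$ \cite{Olson,CCRS}, for odd $d$ \cite{BCS,BP}, and for $d$ twice a prime \cite{BCh}. The work of Bourdon and Clark \cite{BC1,BC2} and of Clark \cite{Clark} is directed at computing it for any one value of $d$.

Our subject is the way $\GG(d)$ varies with $d$. The same lists appear again and again, so it makes sense to sort the positive integers into the sets
\[
\Ol(d)\coloneqq\{k\in\Z^+ : \GG(k)=\GG(d)\}.
\]
The elements of $\Ol(d)$ are the \textbf{$d$-Olson degrees}, and we call the sets $\Ol(d)$ \textbf{strata}. All elements of a stratum have the same parity, because $\Z/3\Z\times\Z/3\Z$ occurs precisely in the even degrees. Bourdon, Clark, and Pollack \cite{BCP} showed that $\Ol(1)$ has positive asymptotic density, and this was later extended to every odd stratum.

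\begin{thm}[Bourdon, Pollack {\cite[Theorem 1.7]{BP}}]
Each stratum of odd degrees has a positive asymptotic density, and these densities sum to $1/2$.
\end{thm}

\begin{question}
Does every stratum have a density, and do the densities sum to $1$? Is the density of $\Ol(d)$ positive when $d$ is even?
\end{question}

The first part is due to Clark \cite[Questions 1.6]{BP}, and the second is raised by Bourdon and Chaos \cite{BCh}. Both were posed for asymptotic density. The only result we know of for an even stratum is an observation of Clark recorded in \cite{BCh}: for almost all primes $p$, the integer $2p$ is a $2$-Olson degree. This gives $\gg x/\log x$ such degrees up to $x$.

For $S\subseteq\Z^+$, let $S(x)$ be the number of elements of $S$ up to $x$. The \textbf{logarithmic density} of $S$ is the limit of $(\log x)^{-1}\sum_{k\in S,\,k\leq x}1/k$, when it exists. Our first theorem answers Clark's question for logarithmic density. It also shows that the ordinary counting functions have the expected size at almost every scale.

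\begin{thm}\label{main1}
Every stratum $S$ has a logarithmic density $\delta(S)$, and $\sum_S\delta(S)=1$, where the sum is over all strata. Moreover,
\[
\lim_{X\to\infty}\frac{1}{\log X}\int_1^X\sum_S\left|\frac{S(x)}{x}-\delta(S)\right|\frac{dx}{x}=0.
\]
\end{thm}

We turn to positivity. Say that $d$ is \textbf{stable} if, for each finite abelian group $G\notin\GG(d)$, there is a $Q\in\Z^+$ such that $G\notin\GG(dm)$ for all $m$ prime to $Q$.

\begin{thm}\label{main2}
\begin{enumerate}
\item If $d$ is stable, then $\Ol(d)$ has positive lower asymptotic density.
\item Let $u$ be an odd positive integer such that $2v+1$ is composite for every divisor $v>1$ of $u$. Then $2u$ is stable.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor2}
For all large $x$, there are $\gg x$ degrees $d\leq x$ in which the torsion subgroups of CM elliptic curves are exactly those found over quadratic fields. Likewise, $\Ol(2p)$ has positive lower asymptotic density for every prime $p$ that is not a Sophie Germain prime. Infinitely many even strata have positive lower asymptotic density.
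\end{cor}

We do \emph{not} prove unconditionally that any even stratum has an asymptotic density, and we now explain the obstacle. In odd degree, a point of odd prime order $\ell$ forces the CM field to be $\Q(\sqrt{-\ell})$ \cite{BCS}. In even degree, a single group can come from infinitely many CM fields, each contributing the multiples of a degree proportional to its class number. One therefore needs to know which integers are class numbers.

Let $\HH(a,n)$ be the set of class numbers $h(D)$, where $D<-4$ runs over the fundamental discriminants congruent to $a$ modulo $n$. When this set is nonempty, let $e(a,n)$ be its greatest common divisor.

\begin{hypH}
Whenever $\HH(a,n)$ is nonempty, the multiples of $e(a,n)$ that have no divisor in $\HH(a,n)$ form a set of asymptotic density zero.
\end{hypH}

Soundararajan \cite{Sound} conjectured that every large $h$ is the class number of $\gg h/\log h$ imaginary quadratic fields; see \cite{HJKMP} for a refinement and numerical evidence. Hypothesis H is a weak analogue for discriminants in a progression, in which an integer need only be divisible by a class number. It settles all of Question 1, and the answer differs from the one in odd degree.

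\begin{thm}\label{main3}
Assume Hypothesis H.
\begin{enumerate}
\item Every stratum has an asymptotic density, and these densities sum to $1$.
\item A stratum has positive density if and only if it contains a stable degree.
\item The $4$-Olson degrees have density zero.
\end{enumerate}
\end{thm}

So Theorem \ref{main2}(1), which is unconditional, gives positivity for every stratum for which it is expected. Our last theorem shows that some information about class numbers is needed to go further. As far as we know, neither of its conclusions has been proved.

\begin{thm}\label{main4}
\begin{enumerate}
\item If every stratum has an asymptotic density, then so does the set of integers prime to $6$ that are divisible by $h(-q)$ for some prime $q\equiv 23\pmod{24}$.
\item If some stratum has logarithmic density zero, then $\sum 1/h$ diverges, where $h$ runs over the distinct class numbers of imaginary quadratic fields.
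\end{enumerate}
\end{thm}

\begin{remark}
The idea of studying these problems through sets of multiples comes from \cite{BCP,BP}, and has a precursor in the work of Erd\H{o}s and Wagstaff on Bernoulli numbers \cite{EW}. In odd degree, the generators of the relevant sets of multiples have a convergent sum of reciprocals. That is not available here, and we use the Davenport--Erd\H{o}s theorem and Lemma \ref{coprime} in its place.
\end{remark}

\begin{remark}
The only facts about elliptic curves used in proving Theorems \ref{main1} and \ref{main2}(1) are Theorems \ref{multiples} and \ref{typical} below. The first holds for all abelian varieties. The second holds for CM abelian varieties of any fixed dimension, by Clark, Milosevic, and Pollack \cite{CMP}. Hence Theorems \ref{main1} and \ref{main2}(1) hold, with the same proofs, for CM abelian varieties of each dimension.
\end{remark}

\section{Background and Notation}

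All number fields lie in a fixed algebraic closure of $\Q$. We write $\OO$ for an order in an imaginary quadratic field $K$, with conductor $f$, discriminant $\Delta=f^2\Delta_K$, class number $h(\OO)=h(\Delta)$, and $w$ units. Thus $w=2$ unless $\Delta\in\{-3,-4\}$. If $E$ has CM by $\OO$ and $j=j(E)$, then $[\Q(j):\Q]=[K(j):K]=h(\OO)$. For $f\geq2$ we have \cite[Theorem 7.24]{Cox}
\begin{equation}\label{classno}
h(\OO)=h(\Delta_K)\,\frac{2f}{\#\OO_K^\times}\prod_{p\mid f}\left(1-\left(\frac{\Delta_K}{p}\right)\frac1p\right).
\end{equation}
In particular, $h(\OO')\mid h(\OO)$ when $\OO\subseteq\OO'$. By genus theory \cite[Lemma 3.5]{BCS}, if $h(\OO)>1$ is odd, then $\Delta=-2^{\epsilon}q^{2a+1}$ with $\epsilon\in\{0,2\}$ and $q\equiv3\pmod4$ prime. When $q=3$, formula \eqref{classno} makes $h(\OO)$ a power of $3$. We call $\OO$ \textbf{generic} if $h(\OO)>1$ and $h(\OO)$ is prime to $6$. A generic order therefore has
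\begin{equation}\label{generic}
\Delta=-2^{\epsilon}q^{2a+1},\qquad \epsilon\in\{0,2\},\quad q\equiv 3\pmod 4\text{ prime},\quad q>3.
\end{equation}

For $A\subseteq\Z^+$, let $\MM(A)$ be the set of positive multiples of elements of $A$. Such a set need not have an asymptotic density \cite{Bes}, but the following is true.

\begin{thm}[Davenport, Erd\H{o}s \cite{DE}]\label{DE}
The set $\MM(A)$ has a logarithmic density. It is equal to the lower asymptotic density of $\MM(A)$, and also to the limit as $z\to\infty$ of the asymptotic density of $\MM(A\cap[1,z])$.
\end{thm}

For a finite abelian group $G$ and a real number $B$, put
\[
\DD_G\coloneqq\{d: G\in\GG(d)\},\qquad \TT_B\coloneqq\bigcup_{\#G>B}\DD_G.
\]

\begin{thm}[Bourdon, Clark, Stankewicz {\cite[Theorem 2.1]{BCS}}]\label{multiples}
Let $A$ be an abelian variety over a number field $F$. For each $m\geq1$ there is an extension $L/F$ of degree $m$ with $A(L)_{\tors}=A(F)_{\tors}$. Consequently $\DD_G$ and $\TT_B$ are closed under taking multiples.
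\end{thm}

\begin{thm}[Bourdon, Clark, Pollack {\cite[Theorem 1.1]{BCP}}]\label{typical}
The upper asymptotic density $\varepsilon_B$ of $\TT_B$ tends to $0$ as $B\to\infty$.
\end{thm}

We need the following part of the degree formulas of Bourdon and Clark.

\begin{thm}[Bourdon, Clark {\cite[Theorem 4.1]{BC2}, \cite[Theorem 6.2]{BC1}}]\label{BC}
For $M\mid N$ there is an integer $T(\OO,M,N)$ with this property: some $\OO$-CM elliptic curve over a degree $t$ extension of $K(j)$ has a rational subgroup $\Z/M\Z\times\Z/N\Z$ if and only if $T(\OO,M,N)\mid t$. We have $\varphi(N)\mid w\,T(\OO,1,N)$. If $N=\prod\ell^{b}\geq4$ and $M=\prod\ell^{a}$, then
\[
T(\OO,M,N)=\frac1w\prod_{\ell\mid N}\widetilde T(\OO,\ell^a,\ell^b)
\]
for certain positive integers $\widetilde T$. If $\left(\frac{\Delta}{\ell}\right)=1$, then $\widetilde T(\OO,1,\ell^b)=\varphi(\ell^b)$. Some further values are:
\[
\begin{array}{c|ccccc}
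(\ell^a,\ell^b)&(1,3)&(2,4)&(4,4)&(4,8)&(\ell,\ell)\\ \hline
\left(\frac{\Delta}{\ell}\right)=1&2&2&4&8&(\ell-1)^2\\[2pt]
\left(\frac{\Delta}{\ell}\right)=0&2&4&8&16&\ell(\ell-1)\\[2pt]
\left(\frac{\Delta}{\ell}\right)=-1&8&12&12&48&\ell^2-1
\end{array}
\]
\end{thm}

Now let $E/F$ be an $\OO$-CM elliptic curve with $\Z/M\Z\times\Z/N\Z\hookrightarrow E(F)$. Applying Theorem \ref{BC} over $FK$ gives
\begin{equation}\label{div}
T(\OO,M,N)\mid[F:\Q(j)],\qquad\text{and}\qquad 2\,T(\OO,M,N)\mid[F:\Q(j)]\ \text{ if }K\subseteq F.
\end{equation}
In particular,
\begin{equation}\label{phi}
\varphi(N)\mid w\,[F:\Q(j)].
\end{equation}

The $\OO/n\OO$-module $E[n]$ is free of rank one. An element of the absolute Galois group of $F$ acts on it linearly if it fixes $K$, and conjugate-linearly otherwise. After a generator is chosen, the Galois action therefore takes values in the group
\[
\NN_n(\OO)\coloneqq\{x\mapsto cx,\ x\mapsto c\bar x\ :\ c\in(\OO/n\OO)^\times\}.
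\]
Write $\OO=\Z[\tau]$ with $\sqrt\Delta=2\tau-b$ and $b\in\{0,1\}$. A map $x\mapsto c\bar x$ can be the identity only if $\sqrt\Delta\in n\OO$. This recovers a fact from \cite[Lemma 3.15]{BCS}:
\begin{equation}\label{Kin}
\text{if $E[n]\subseteq E(F)$, and either $n\geq3$ or $n=2$ with $\Delta$ odd, then $K\subseteq F$.}
\end{equation}

\begin{thm}[Stevenhagen {\cite[$\S4$]{Stev}}; Bourdon, Clark {\cite[Corollary 1.2]{BC1}}]\label{Stev}
Suppose $\Delta<-4$, and let $E/K(j)$ be an $\OO$-CM elliptic curve. Then $(\OO/n\OO)^\times$ is generated by $-1$ and the image of the mod $n$ Galois representation of $E$.
\end{thm}

Since $K\not\subseteq\Q(j)$, it follows that for a curve over $\Q(j)$ the image and $-1$ together generate $\NN_n(\OO)$.

Finally, we use three facts about small degrees. Parish \cite[$\S6$]{Parish} showed that the torsion subgroup of a CM elliptic curve over $\Q(j)$ lies in $\GG(1)$. By \cite[$\S4.2$]{CCRS}, the set $\GG(2)$ consists of
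\begin{equation}\label{deg2}
\Z/N\Z\ \ (N=1,2,3,4,6,7,10),\qquad \Z/2\Z\times\Z/N\Z\ \ (N=2,4,6),\qquad \Z/3\Z\times\Z/3\Z.
\end{equation}
By \cite[$\S4.4$]{CCRS}, no group in $\GG(4)$ contains $\Z/2\Z\times\Z/12\Z$.

\section{Determining the Logarithmic Densities}

For a bounded measurable function $g$ on $[1,\infty)$, consider the seminorm
\[
\|g\|\coloneqq\limsup_{X\to\infty}\frac1{\log X}\int_1^X|g(x)|\frac{dx}{x}.
\]
Call $S\subseteq\Z^+$ \textbf{regular} if $\|S(x)/x-\delta(S)\|=0$ for some constant $\delta(S)$. Partial summation gives
\begin{equation}\label{partial}
\sum_{k\in S,\ k\leq X}\frac1k=\frac{S(X)}{X}+\int_1^X\frac{S(x)}{x}\,\frac{dx}{x},
\end{equation}
so a regular set $S$ has logarithmic density $\delta(S)$.

\begin{lem}\label{regular}
\begin{enumerate}
\item A finite Boolean combination of sets closed under multiples is regular.
\item Suppose that for each $\varepsilon>0$ there is a regular set $S_\varepsilon\supseteq S$ such that $S_\varepsilon\setminus S$ has upper asymptotic density at most $\varepsilon$. Then $S$ is regular. If every $S_\varepsilon$ has an asymptotic density, then so does $S$.
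\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S$ be closed under multiples, so that $S=\MM(S)$. Let $\delta$ be its logarithmic density, and put $g(x)=S(x)/x-\delta$. By \eqref{partial}, the logarithmic mean of $g$ tends to $0$. By Theorem \ref{DE}, $\max(-g(x),0)\to0$. Since $|g|=g+2\max(-g,0)$, we get $\|g\|=0$.

An intersection of sets closed under multiples is again closed under multiples. So the indicator function of a Boolean combination is a finite linear combination of indicator functions of such sets, and the triangle inequality gives (1).

(2) We have $\|S(x)/x-\delta(S_\varepsilon)\|\leq\varepsilon$. Hence $|\delta(S_\varepsilon)-\delta(S_{\varepsilon'})|\leq\varepsilon+\varepsilon'$, so $\delta(S_\varepsilon)$ tends to a limit $\delta$ as $\varepsilon\to0$, and $\|S(x)/x-\delta\|=0$. If $S_\varepsilon$ has an asymptotic density, then the upper and lower densities of $S$ differ by at most $\varepsilon$.
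\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $d$, and let $B$ be at least the order of every group in $\GG(d)$. Let $\Ol_B(d)$ be the set of $k$ for which $\GG(k)$ and $\GG(d)$ contain the same groups of order at most $B$. This is a finite Boolean combination of sets $\DD_G$, and
\begin{equation}\label{approx}
\Ol(d)=\Ol_B(d)\setminus\TT_B.
\end{equation}
By Theorems \ref{multiples} and \ref{typical} and Lemma \ref{regular}, the set $\Ol(d)$ is regular.

Now let $B$ be arbitrary. Each stratum either lies in $\TT_B$ or is disjoint from it, and only finitely many are disjoint from it. The densities of these finitely many strata sum to at least $1-\varepsilon_B$. The densities of any finite collection of strata sum to at most $1$. Letting $B\to\infty$ gives $\sum_S\delta(S)=1$. It follows that
\[
\sum_S\left|\frac{S(x)}{x}-\delta(S)\right|\leq\sum_{S\cap\TT_B=\emptyset}\left|\frac{S(x)}{x}-\delta(S)\right|+\frac{\TT_B(x)}{x}+\varepsilon_B.
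\]
The right side has seminorm at most $2\varepsilon_B$, which tends to $0$.
\end{proof}

\section{Determining Strata of Positive Density}

\subsection{Stable degrees}
To exclude the groups of order at most $B$, we will require $m$ to be prime to an integer $Q$ depending on $B$. The density of such $m$ might be smaller than $\varepsilon_B$, so the larger groups cannot simply be subtracted off afterward. The next lemma avoids this difficulty.

\begin{lem}\label{coprime}
Suppose $C\subseteq\Z^+$ is closed under taking divisors and has lower asymptotic density at least $1/2$. For every $Q\in\Z^+$, the set $C_Q$ of elements of $C$ prime to $Q$ has positive lower asymptotic density.
\end{lem}

\begin{proof}
Let $R$ be the set of positive integers all of whose prime factors divide $Q$. Since $\sum_{r\in R}1/r$ converges, we may choose $z\geq 1$ with $\sum_{r\in R,\,r>z}1/r<1/4$. Every element of $C$ factors as $rm$ with $r\in R$ and $m\in C_Q$. Separating the cases $r\leq z$ and $r>z$ gives $C(x)\leq z\,C_Q(x)+x/4$. So $C_Q$ has lower density at least $1/(4z)$.
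\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Choose $B$ with $d\varepsilon_B<1/2$, and let $C=\{m: dm\notin\TT_B\}$. This set is closed under divisors, and its lower density is at least $1-d\varepsilon_B$. Since $d$ is stable and there are finitely many groups of order at most $B$, a single integer $Q$ works for all such groups outside $\GG(d)$. If $m\in C_Q$, then $\GG(dm)$ contains no group of order greater than $B$, and no group of order at most $B$ outside $\GG(d)$. It contains $\GG(d)$ by Theorem \ref{multiples}. Thus $dC_Q\subseteq\Ol(d)$, and Lemma \ref{coprime} completes the proof.
\end{proof}

\subsection{Two preliminary lemmas}
The first lemma is a standard descent.

\begin{lem}\label{descent}
Let $E/F$ be an elliptic curve with $j$-invariant $j$, and let $G\subseteq E(F)$ be a finite subgroup of exponent $N\geq4$. There is a field $F_0$ with $\Q(j)\subseteq F_0\subseteq F$ and
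\[
[F_0:\Q(j)]\mid\#\GL_2(\Z/N\Z),
\]
and a curve $E_0/F_0$ isomorphic to $E$ over $F$, such that $G\subseteq E_0(F_0)$. If $G=E(F)_{\tors}$, then $G=E_0(F_0)_{\tors}$.
\end{lem}

\begin{proof}
Take $P\in G$ of order $N$. Since $N\geq4$, the pair $(E,P)$ is isomorphic over $F$ to a pair in Tate normal form,
\[
E_0: y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),
\]
and $b,c\in F$ depend only on the $\overline\Q$-isomorphism class of $(E,P)$. Let $E_1/\Q(j)$ be any curve with invariant $j$, and put $L=\Q(j,E_1[N])$. Then $[L:\Q(j)]$ divides $\#\GL_2(\Z/N\Z)$. A $\overline\Q$-isomorphism $E\to E_1$ carries $P$ to a point of $E_1(L)$, so $b,c\in L$ and $E_0\cong E_1$ over $L$. Hence $E_0[N]\subseteq E_0(L)$, and we may take $F_0=F\cap L$.
\end{proof}

The second lemma is a variant of an argument in \cite[$\S4$]{BCS}, where a rational point over $F$ is shown to force more torsion over $FK$.

\begin{lem}\label{real}
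Let $\OO$ be generic, and let $E/F$ be an $\OO$-CM elliptic curve with an $F$-rational point of order $N$, where $N$ is $8$, $12$, or a prime congruent to $1$ modulo $4$. Put $N'=N/\gcd(2,N)$.
\begin{enumerate}
\item If $K\not\subseteq F$, then $T(\OO,N',N)\mid[F:\Q(j)]$.
\item In every case, $4\mid[F:\Q(j)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P$ be the given point. By \eqref{generic}, the order $\OO$ contains $s=\sqrt{-q^{2a+1}}$, and $q\nmid N$. So $sP\in E(FK)$ has order $N$. The nontrivial automorphism of $FK/F$ fixes $P$ and negates $sP$. If $ksP\in\langle P\rangle$, it follows that $2ksP=0$, and so $N'\mid k$. Therefore $\langle P,sP\rangle$ contains $\Z/N'\Z\times\Z/N\Z$. Now apply Theorem \ref{BC}, noting that $[FK:K(j)]=[F:\Q(j)]$.

(2) We have $w=2$ and $4\mid\varphi(N)$, so $T(\OO,1,N)$ is even. If $K\subseteq F$, the claim follows from \eqref{div}. Otherwise it follows from (1): the table in Theorem \ref{BC} shows that $4$ divides $T(\OO,4,8)$, that it divides $T(\OO,6,12)$ because $3\nmid\Delta$, and that it divides $T(\OO,\ell,\ell)$ for $\ell\equiv1\pmod4$ because $\ell\nmid\Delta$.
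\end{proof}

\subsection{A family of stable even degrees}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Note that $3\nmid u$, since $7$ is prime. Let $G\notin\GG(2u)$. We may assume $G\cong\Z/M\Z\times\Z/N\Z$ with $M\mid N$. As $\GG(2)\subseteq\GG(2u)$, the list \eqref{deg2} shows that $N\geq4$. Put $Q=6\cdot\#\GL_2(\Z/N\Z)$, and suppose for a contradiction that $G\in\GG(2um)$ for some $m$ prime to $Q$.

By Lemma \ref{descent}, the group $G$ is the torsion subgroup of an $\OO$-CM elliptic curve over a field $F_0$ for which $t=[F_0:\Q(j)]$ satisfies
\[
t\mid\#\GL_2(\Z/N\Z),\qquad h(\OO)\,t\mid 2um.
\]
In particular $t\mid2u$. If $h(\OO)=1$, then $G\in\GG(t)\subseteq\GG(2u)$, which is false. So $h(\OO)>1$ and $w=2$, and \eqref{phi} gives
\[
\varphi(N)\mid 2t\mid 4u.
\]
If $t$ is even, then $h(\OO)\mid um$, and so $\OO$ is generic.

Suppose $N$ is divisible by $8$, by $12$, or by a prime congruent to $1$ modulo $4$. Then $4\mid\varphi(N)$, so $t$ is even and $\OO$ is generic. Lemma \ref{real} gives $4\mid t$, which is impossible. Suppose next that a prime $\ell\equiv3\pmod4$ divides $N$. Then $v=(\ell-1)/2$ divides $u$ and $2v+1$ is prime, so $\ell=3$. Also $9\nmid N$, because $3\nmid u$. This leaves $N\in\{4,6\}$.

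For these $N$, the only primes dividing $\#\GL_2(\Z/N\Z)$ are $2$ and $3$, so $t\leq2$. Since $G$ is not in the list \eqref{deg2}, we have $M\geq3$. Then $K\subseteq F_0$ by \eqref{Kin}, and $G$ contains $\Z/4\Z\times\Z/4\Z$ or $\Z/3\Z\times\Z/6\Z$. Both $T(\OO,4,4)$ and $T(\OO,3,6)$ are at least $2$, so \eqref{div} gives $t\geq4$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The first two statements are the cases $u=1$ and $u=p$ of Theorem \ref{main2}. For the last, take $u=7^k$. This is allowed because $3\mid 2\cdot7^i+1$ for all $i$. If $\Delta=-3$, then $T(\OO,1,7^{k+1})=7^k$, so a CM elliptic curve has a point of order $7^{k+1}$ in degree $2\cdot7^k$. By \eqref{phi}, such a point can occur only in degrees divisible by $7^k$. The strata $\Ol(2\cdot7^k)$ are therefore distinct.
\end{proof}

\section{Determining the Role of Class Numbers}

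\subsection{The degrees in which a group occurs}
The following description of $\DD_G$ is unconditional.

\begin{prop}\label{structure}
For each finite abelian group $G$, there are a finite set $A_0\subseteq\Z^+$, a modulus $n_G$, and finitely many pairs $(t_i,a_i)\in\Z^+\times\Z$ such that
\[
\DD_G=\MM\Big(A_0\cup\bigcup_i t_i\,\HH(a_i,n_G)\Big).
\]
\end{prop}

\begin{proof}
We may assume $\DD_G\neq\emptyset$. If $G$ has exponent at most $3$, then $\DD_G$ is $\Z^+$ or $2\Z^+$. So suppose $G$ has exponent $N\geq4$, and put $I=\#\GL_2(\Z/N\Z)$. Let $n$ be the least common multiple of all $k$ with $\varphi(k)\leq6I$. Then $n$ is even and $N\mid n$. By \eqref{phi}, the integer $n$ kills the torsion subgroup of every CM elliptic curve over a field $F_0$ with $[F_0:\Q(j)]\leq I$.

\emph{Step 1: a single order.} Suppose $\Delta<-4$, and write $\NN=\NN_n(\OO)$. Let $\Sigma(\OO)$ be the set of indices $[\NN:\pm H]$ that are at most $I$, where $H$ runs over the subgroups of $\NN$ whose group of fixed points on $\OO/n\OO$ is isomorphic to $G$. We claim that $G$ is the torsion subgroup of an $\OO$-CM elliptic curve in degree $d$ if and only if $h(\OO)\,t\mid d$ for some $t\in\Sigma(\OO)$.

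Suppose $G$ occurs in degree $d$. Take $E_0/F_0$ as in Lemma \ref{descent}, and let $H$ be the image of its mod $n$ representation. The group of fixed points of $H$ is $E_0(F_0)[n]=G$. The curve $E_0$ is a quadratic twist of the base change of a curve over $\Q(j)$. So by Theorem \ref{Stev}, the index $t=[\NN:\pm H]$ divides $[F_0:\Q(j)]$. Hence $t\in\Sigma(\OO)$ and $h(\OO)\,t\mid d$.

Conversely, let $t=[\NN:\pm H]\in\Sigma(\OO)$. Note that $-1\notin H$, since $N\geq4$. Let $\rho$ be the mod $n$ representation of an $\OO$-CM elliptic curve $E_1/\Q(j)$, and let $F_0$ be the fixed field of $\rho^{-1}(\pm H)$. By Theorem \ref{Stev}, $[F_0:\Q(j)]=t$. Since $\pm H=\{\pm1\}\times H$, the restriction of $\rho$ to $F_0$ has the form $\chi\rho'$, where $\chi$ has values in $\{\pm1\}$ and $\rho'$ has image $H$. The twist of $E_1/F_0$ by $\chi$ has rational $n$-torsion isomorphic to $G$. By the choice of $n$, this is its whole torsion subgroup. Theorem \ref{multiples} now proves the claim.

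\emph{Step 2: bounding the conductor.} The set $\Sigma(\OO)$ depends only on the ring $\OO/n\OO$ together with its conjugation. Let $\OO'$ be the order in $K$ of conductor $f'=\gcd(f,n)$, and let $p^k$ exactly divide $n$. If $p^k\nmid f$, then $\OO\otimes\Z_p=\OO'\otimes\Z_p$. If $p^k\mid f$, then both $\OO/p^k\OO$ and $\OO'/p^k\OO'$ are isomorphic to $(\Z/p^k\Z)[X]/(X^2)$, with conjugation $X\mapsto-X$. So $\Sigma(\OO)=\Sigma(\OO')$, provided $\OO'$ has discriminant less than $-4$. As $h(\OO')\mid h(\OO)$, every degree obtained from $\OO$ is then also obtained from $\OO'$.

The remaining orders are those with $\Delta_K\in\{-3,-4\}$ and $\gcd(f,n)=1$, including the case $f=1$. Suppose $G=E(F)_{\tors}$ for a curve with CM by such an order. There is an $F$-rational isogeny $E\to E'$ of degree $f$, where $E'$ has CM by $\OO_K$ \cite[Proposition 2.2]{BP}. It is an isomorphism on $n$-torsion, so $E'(F)[n]\cong G$. Apply Lemma \ref{descent} to this subgroup. We obtain a model of $E'$ over a subfield of $F$ of degree $t\mid I$, whose torsion subgroup contains $E'(F)[n]$ and is killed by $n$. So $G\in\GG(t)$, where $t$ divides both $I$ and $[F:\Q]$.

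\emph{Step 3: conclusion.} Let $A_0$ consist of the divisors of $I$ lying in $\DD_G$, together with the numbers $h(\OO)\,t$ with $\Delta_K\in\{-3,-4\}$, $1<f\mid n$, and $t\in\Sigma(\OO)$. This is a finite set. All other generators of $\DD_G$ may be taken of the form $h(\OO)\,t$ with $\Delta_K<-4$, $f\mid n$, and $t\in\Sigma(\OO)$. Fix $f\mid n$ and the class of $\Delta_K$ modulo $4n$. These data determine $h(\OO)/h(\Delta_K)$, by \eqref{classno}. They also determine $\Sigma(\OO)$, because $\OO\cong\Z[X]/(X^2-bX+(b-\Delta)/4)$ with conjugation $X\mapsto b-X$, where $b\in\{0,1\}$ has the parity of $\Delta$. The proposition follows, with $n_G=4n$.
\end{proof}

\subsection{Degrees divisible by $4$}
Let $\mathcal E$ be the set of degrees $d$ for which some group in $\GG(d)$ contains $\Z/2\Z\times\Z/12\Z$. It is a union of strata, it is closed under multiples, and $4\notin\mathcal E$.

\begin{lem}\label{four}
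\begin{enumerate}
\item Every $4$-Olson degree is divisible by $4$.
\item If $h\in\HH(1,24)$, then $4h\in\mathcal E$.
\item Let $m$ be prime to $6$. Then $4m\in\mathcal E$ if and only if $h(-q)\mid m$ for some prime $q\equiv23\pmod{24}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem \ref{BC}, the number $T(\OO,4,4)$ is even for every $\OO$, and it equals $2$ when $\Delta=-4$. So full $4$-torsion occurs in degree $4$. By \eqref{div} and \eqref{Kin}, it occurs only in degrees divisible by $4$.

(2) If $\Delta\equiv1\pmod{24}$, then $2$ and $3$ split in $\OO$, and $T(\OO,2,12)=2$. A quadratic extension of $K(j)$ has degree $4h(\OO)$ over $\Q$.

(3) One direction follows from (2). For the other, suppose $4m\in\mathcal E$. By Lemma \ref{descent}, there is an $\OO$-CM elliptic curve $E_0/F_0$ with $\Z/2\Z\times\Z/12\Z\hookrightarrow E_0(F_0)$, such that $t=[F_0:\Q(j)]$ divides $\#\GL_2(\Z/12\Z)$ and $h(\OO)\,t\mid4m$. Hence $t\mid4$. Since $4\notin\mathcal E$, we have $h(\OO)>1$, and so $w=2$. As $T(\OO,2,12)\mid4$, the table in Theorem \ref{BC} shows that neither $2$ nor $3$ is inert in $\OO$.

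Suppose $2\mid\Delta$. Then $T(\OO,2,12)=4$, so $t=4$ and $K\not\subseteq F_0$ by \eqref{div}. Thus $h(\OO)\mid m$, and $\OO$ is generic. Lemma \ref{real}(1) gives $T(\OO,6,12)\mid4$. But $3$ splits in $\OO$ by \eqref{generic}, so $T(\OO,6,12)=8$, a contradiction.

Therefore $2$ splits in $\OO$. Then $T(\OO,2,12)=2$, and $K\subseteq F_0$ by \eqref{Kin}. Once more $t=4$, so $h(\OO)\mid m$ and $\OO$ is generic. By \eqref{generic}, we have $K=\Q(\sqrt{-q})$ and $3\nmid\Delta$. Both $2$ and $3$ split in $K$, so $q\equiv23\pmod{24}$. Finally, $h(-q)\mid h(\OO)\mid m$.
\end{proof}

\subsection{Proofs of Theorems \ref{main3} and \ref{main4}}

\begin{proof}[Proof of Theorem \ref{main3}]
In Proposition \ref{structure}, discard the pairs for which $\HH(a_i,n_G)$ is empty, and put
\[
\PP_G\coloneqq\MM\big(A_0\cup\{t_i\,e(a_i,n_G)\}_i\big).
\]
This is the set of multiples of a finite set, so it is periodic. It contains $\DD_G$. By Hypothesis H, the difference $\PP_G\setminus\DD_G$ has asymptotic density zero.

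(1) Each set $\Ol_B(d)$ differs from a periodic set by a set of density zero, so it has an asymptotic density. By \eqref{approx} and Lemma \ref{regular}(2), so does $\Ol(d)$. This density equals the logarithmic density, so the densities sum to $1$ by Theorem \ref{main1}.

(2) A stratum containing a stable degree has positive density by Theorem \ref{main2}(1). For the converse, let $Z=\bigcup_G(\PP_G\setminus\DD_G)$. Any finite union of sets $\PP_G$ with $\#G>B$ lies in $\TT_B$ apart from a set of density zero, so it has density at most $\varepsilon_B$. By Theorem \ref{DE}, the union of all $\PP_G$ with $\#G>B$ has logarithmic density at most $\varepsilon_B$. The finitely many groups of order at most $B$ contribute a set of density zero to $Z$. Letting $B\to\infty$, we see that $Z$ has logarithmic density zero.

A stratum of positive density therefore contains some $d\notin Z$. If $G\notin\GG(d)$, then $d\notin\PP_G$. Let $Q$ be the product of the finitely many generators of $\PP_G$. For $m$ prime to $Q$ we have $dm\notin\PP_G$, and hence $G\notin\GG(dm)$. So $d$ is stable.

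(3) Since $h(-23)=3$ and $h(-47)=5$, we have $e(1,24)=1$. By Lemma \ref{four}, every $4$-Olson degree has the form $4m$, where $m$ has no divisor in $\HH(1,24)$. By Hypothesis H, such $m$ have density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
(1) Suppose every stratum has an asymptotic density. For each $B$, the set $\mathcal E\setminus\TT_B$ is a finite union of strata. By Theorem \ref{typical}, it follows that $\mathcal E$ has an asymptotic density. Theorem \ref{DE} then shows that the density of $\mathcal E\setminus\MM(\mathcal E\cap[1,z])$ tends to $0$ as $z\to\infty$. The sets $\MM(\mathcal E\cap[1,z])$ are periodic, so the intersection of $\mathcal E$ with any periodic set has an asymptotic density. Apply this to $\{4m:\gcd(m,6)=1\}$ and use Lemma \ref{four}(3).

(2) Suppose the sum converges, and fix $d$. We show that $\Ol(d)$ has positive lower asymptotic density, and hence positive logarithmic density. Choose $B$ with $d\varepsilon_B<1/4$. By Proposition \ref{structure}, the union of the sets $\DD_G$ with $\#G\leq B$ and $G\notin\GG(d)$ has the form $\MM(A)$, where $\sum_{a\in A}1/a<\infty$. No element of $A$ divides $d$. Choose $z$ with $d\sum_{a\in A,\,a>z}1/a<1/4$. Let $C$ be the set of $m$ such that $dm\notin\TT_B$ and $dm$ is divisible by no $a\in A$ with $a>z$. Then $C$ is closed under divisors and has lower density at least $1/2$. Let $Q$ be the product of the elements of $A$ up to $z$. For $m\in C_Q$, the degree $dm$ lies in neither $\TT_B$ nor $\MM(A)$, so $dm\in\Ol(d)$. Lemma \ref{coprime} finishes the proof.
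\end{proof}

\end{document}
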